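\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CI}{C^\infty}
\newcommand{\CIdot}{\dot C^\infty}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\scT}{{}^{\mathrm{sc}}T^*M}
\newcommand{\bfc}{\mathrm{bf}}
\newcommand{\lb}{\mathrm{lb}}
\newcommand{\rb}{\mathrm{rb}}
\newcommand{\mf}{\mathrm{mf}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sin}{\Sigma_{\mathrm{in}}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The semiclassical resolvent by finite-time propagation]
{The semiclassical resolvent for nontrapping scattering metrics by finite-time propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
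Let $M$ be a compact manifold with boundary carrying a scattering metric, let $V$ be a real potential vanishing to second order at the boundary, and let $\lambda_0^2$ be a nontrapping energy. Hassell and Wunsch proved that the kernel of $(h^2\Delta+V-(\lambda_0+i0)^2)^{-1}$ is the sum of a pseudodifferential operator and of Legendre distributions on a manifold with corners of codimension three. We give a short proof of this theorem, with the same hypotheses and the same orders. After a conjugation and a rescaling, bicharacteristics cross the boundary transversally in finite time, and the resolvent becomes an integral, over time and scale, of ordinary WKB solutions. The proof needs no calculus of Legendre distributions, no singular transport equations and no earlier result about the resolvent on the spectrum.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction}

\section{Overview}

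The subject of this paper is the kernel of the semiclassical resolvent on a manifold with asymptotically conic ends. Let $M$ be a compact $n$-dimensional manifold with boundary, and let $x=1/r$ be a boundary defining function. We equip the interior $M^\circ$ with a scattering metric in the sense of Melrose \cite{Mel}. As in \cite{HW}, we take it in the normal form of \cite{JSB}: on a collar neighbourhood of $\pa M$,
$$
g=\frac{dx^2}{x^4}+\frac{k(x,y,dy)}{x^2},
$$
where $k$ is a smooth family of metrics on $\pa M$. Let $\Delta\geq0$ be the Laplacian and let $V\in x^2\CI(M)$ be real. We fix $\lambda_0>0$ and assume that $\lambda_0^2$ is \emph{nontrapping}: each bicharacteristic of $|\zeta|_g^2+V$ at this energy tends to $\pa M$ in both time directions.

The kernel $R_+$ of $(h^2\Delta+V-(\lambda_0+i0)^2)^{-1}$ is described on the space
$$
X=[M^2;(\pa M)^2]\times[0,h_0).
$$
Its boundary hypersurfaces are $\mf=\{h=0\}$, the face $\bfc$ created by the blowup, and the lifts $\lb$ and $\rb$ of $\pa M\times M$ and $M\times\pa M$. The following is the main theorem of Hassell and Wunsch \cite[Theorem 1.1]{HW}. Its terms are recalled in Section~\ref{sec:leg}.

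\begin{theorem}\label{main}
For $h_0$ small, $R_+\otimes|dh|^{1/2}$ is a sum of three terms:
\begin{enumerate}
\item a semiclassical scattering pseudodifferential operator of order $(-2,0,0)$;
\item an intersecting Legendre distribution for the pair $(N^*\Delta_b,L_+)$;
\item a Legendre distribution for the conic pair $(L_+,L_2^\sharp)$.
\end{enumerate}
The orders are $3/4$ at $N^*\Delta_b$, $1/4$ at $L_+$, $(2n-3)/4$ at $L_2^\sharp$, $-1/4$ at $\bfc$, and $(2n-1)/4$ at $\lb$ and $\rb$.
\end{theorem}

The statement includes the geometric assertion that the two pairs are of the stated types, and we prove this as well. The incoming kernel is the complex conjugate of $R_+$.

The theorem grew out of the work of Melrose and Zworski \cite{MZ} on the Poisson operator, and of Hassell and Vasy \cite{HV1,HV2} on the resolvent at fixed $h$. It underlies later restriction and Strichartz estimates \cite{GHS,HZ}. The only proof we know of is the original one. That proof develops equivalence of phase functions and a symbol calculus for three classes of Legendre distributions on manifolds with fibred corners. It then solves transport equations which are singular at the radial sets, and invokes the whole construction of \cite{HV2} to remove the error remaining for $h>0$.

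Our proof has none of these steps. We quote two standard tools: the elliptic theory of the scattering calculus, and the WKB solution of a Cauchy problem on a compact time interval. Only the definitions of the Legendre classes are used, and the limiting absorption principle is not assumed.

Several of the ideas have antecedents. The conjugation which continues the operator across $\pa M$ is the stationary form of Friedlander's construction of the radiation field \cite{Fr}. S\'a Barreto and Wunsch \cite{SBW} used it to propagate Lagrangian distributions through the boundary, for sources in a compact part of $M^\circ$; this is the earlier work closest to ours in method. Vasy \cite{Va} based a Fredholm theory on the same conjugation, and similar shifts of the flowout appear for asymptotically hyperbolic and conformally compact metrics in \cite{CH,SBWa}. Dilation of the end is used by Bouclet and Mizutani \cite{BM}, and by Ito and Nakamura \cite{IN} in their proof of the Melrose--Zworski theorem on the scattering matrix. Integration over positive times is the model for the intersecting distributions of Melrose and Uhlmann \cite{MU}. Separating incoming from outgoing directions by a commutator is a familiar device in the tradition of Isozaki and Kitada \cite{IK}. Our contribution is to combine these so that the corner of $M^2$, including the conic singularity of $L_+$, is also reached by propagation for a finite time.

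There are three parts. The rest of Part~1 explains the idea. Part~2 records the definitions and the WKB facts that we use, and Part~3 contains the proof.

\section{Geometric motivation}

This section is informal and is not used in the proof. From now on $\lambda_0=1$, which is arranged by rescaling $h$ and $V$. We put
$$
P=h^2\Delta+V-1,\qquad \omega=x^{(n-1)/2}e^{i/xh}.
$$

\subsection{The boundary and the corner}
The operator $A=x^{-2}\omega^{-1}P\omega$ is smooth up to $\pa M$, and its bicharacteristics leave $M$ transversally. So there is no radial point at the outgoing end of a ray. Moreover, if we put $x=\ep s$, then $\ep^2A$ is a semiclassical operator with Planck constant $\ep h$, smooth down to $\ep=0$. Thus $\bfc$ is reached by sending a parameter to zero in an ordinary WKB problem. A segment of a ray should be studied at the scale $\ep$ given by the largest value of $x$ along it.

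\subsection{Three kinds of segment}
Let $Q$ be a microlocal cutoff to a neighbourhood of the incoming radial set. Formally,
$$
R_+=R_+(I-Q)+QR_+-R_+[P,Q]R_+ .
$$
In the first term we propagate forward from the source, at the scale of the source. In the second we propagate backward from the observer, at the scale of the observer. In the third we propagate both ways from the microsupport of $[P,Q]$, at the scale found there. In every case the rays leave $M$ after a bounded rescaled time.

\subsection{The conic points}
The result is an integral over scale and time whose exponent is invariant under dilation. We may therefore set one of $\ep$, $s$, $s'$ or the time equal to $1$. These choices give the local models of \cite{HW}. The last one is forced when both ends of a ray are much further out than its turning point, and it gives the conic model.

\part{Machinery}

\section{Legendrian submanifolds and distributions}\label{sec:leg}

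We specialize to $X$ the definitions of \cite[\S\S4--6 and \S11]{HW}. Kernels are written relative to the Riemannian density $dg$, and primes refer to the right factor. Put $\theta=x'/x$. The definitions are symmetric in the two factors, so we state them for $\theta\leq2$. There $\theta$, $x$ and $h$ define $\rb$, $\bfc$ and $\mf$.

\subsection{Legendre submanifolds}
Let $p=|\zeta|_g^2+V-1$ and $\Sigma=\{p=0\}\subset\scT$. Near $\bfc$, a point of the scattering-fibred cotangent bundle ${}^{\mathrm{s}\Phi}T^*_{\mf}X$ is written
\begin{equation}\label{cov}
\lambda'\,d\Big(\frac1{x'h}\Big)+\lambda\,d\Big(\frac1{xh}\Big)+\tau\,d\Big(\frac1h\Big)
+\mu'\cdot\frac{dy'}{x'h}+\mu\cdot\frac{dy}{xh}.
\end{equation}
Away from $\bfc$ the $\lambda$ and $\mu$ terms may be replaced by $\zeta\cdot dz/h$, and similarly on the right away from $\bfc\cup\rb$. The \emph{propagating Legendrian} $L_+$ is the closure of the set of covectors
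\begin{equation}\label{Lplus}
\frac{\zeta\cdot dz+\zeta'\cdot dz'}{h}+\Big(\int\zeta\cdot dz\Big)\,d\Big(\frac1h\Big),
\end{equation}
where the integral is over a forward bicharacteristic segment in $\Sigma\cap T^*M^\circ$ from $(z',-\zeta')$ to $(z,\zeta)$. The \emph{diagonal Legendrian} $N^*\Delta_b$ is the closure of $\{z=z',\ \zeta=-\zeta',\ \tau=0\}$. The \emph{outgoing Legendrian} $L_2^\sharp$ is given over $\bfc$ by $\lambda=\lambda'=1$, $\mu=\mu'=0$. It determines
$$
J=\{x=0,\ \lambda=\lambda',\ \mu=\mu'=0\}.
$$

The pair $(L_+,L_2^\sharp)$ is \emph{conic} if, when $J$ is blown up, $L_+$ lifts to a smooth submanifold $\hat L_+$ transversal to the boundary faces. The pair $(N^*\Delta_b,L_+)$ is \emph{intersecting} if its members meet cleanly along a boundary hypersurface of $L_+$. In both cases the same is required of the restrictions to $\bfc$, with $\tau$ omitted.

\subsection{Legendre distributions}\label{sec:models}
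We need three local models. In each, $v\in\RR^m$, and $b$ is a smooth compactly supported function of $h$ and of the arguments of the smooth function $\psi$.
\begin{align}
&\frac{\omega\omega'}{h}\int_0^\infty\!\!\int h^{-\frac{n+m}2}\,e^{i\psi(z,z',T,v)/h}\,b\,dv\,dT,\tag{I}\\
&\frac{\omega\omega'}{h}\int_0^\infty\!\!\int (xh)^{-\frac{n+m}2}\,e^{i\psi(x,\theta,y,y',T,v)/xh}\,b\,dv\,dT,\tag{II}\\
&\frac{\omega\omega'}{h}\int_0^\infty\!\!\int (\ep h)^{-\frac{n+m}2}\,e^{i\psi(\ep,s,\theta,y,y',v)/\ep h}\,b\,dv\,\frac{ds}s,
\qquad \ep=\frac xs.\tag{III}
\end{align}
Put $x=\ep s$ in all three, with $\ep=1$ in (I) and $s=1$ in (II). The total phase is then $(1+\theta+s\theta\psi)/\theta xh$. It is required to parametrize $\hat L_+$: its differentials, at the points where it is stationary in the variables of integration, must fill out an open subset of $\hat L_+$.

The amplitude is supported near a stationary point at which the following nondegeneracy condition holds.
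\begin{itemize}
\item In (I) and (II), the differentials of $\psi_T,\psi_{v_1},\dots,\psi_{v_m}$ are independent. In taking them we hold $x$ fixed if the point lies over $\bfc$, we hold $\theta$ and $y'$ fixed if it lies over $\rb$, and we hold $T$ fixed if $T=0$.
\item In (III), the point has $\ep=s=0$, $\psi=0$, $\psi_v=0$, and the differentials in $(y,v)$ of $\psi,\psi_{v_1},\dots,\psi_{v_m}$ are independent.
\end{itemize}

A model (I) or (II) based at $T=0$, whose phase restricted to $T=0$ parametrizes $N^*\Delta_b$, is an intersecting Legendre distribution \cite[\S5.5]{HW}. The other models belong to the class of the conic pair \cite[\S\S4.5, 6.5]{HW}. Among these, (III) is used where the face created by blowing up $J$ meets the lift of $\bfc$, and (I) is used at $x=x'=0$ for the rest of that face.\footnote{For this last model we read the definition as the localization of (III) to $\ep>0$, as \cite[\S6.2.1]{HW} does. The codimension three formulas in the arXiv text have slips: the term $\theta$ is missing from the phase, and the nondegeneracy condition retains the differential belonging to the absent variable $s$. The power of $x$ printed there is one less than ours, which only enlarges the class.}

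As for the orders, let $N=2n+1$ and let $l=m+1$ be the number of variables of integration. Orders $\mathsf m,\mathsf p,\mathsf r_{\bfc},\mathsf r_{\rb}$ at $L_+,L_2^\sharp,\bfc,\rb$ prescribe the factor
$$
h^{\mathsf m-\frac l2+\frac N4}\;\ep^{\mathsf r_{\bfc}-\frac{l+1}2+\frac N4}\;
s^{\mathsf p-\frac12+\frac N4}\;\theta^{\mathsf r_{\rb}-\frac{n+1}2+\frac N4}
$$
in front of the scattering-fibred half-density $h^{-n-1}|dg\,dg'\,dh|^{1/2}$. With the values in Theorem~\ref{main}, the product is
$$
h^{-1}(xx')^{(n-1)/2}(\ep h)^{-(n+m)/2}\,|dg\,dg'\,dh|^{1/2}.
$$
Thus (I)--(III) have exactly the required orders.

By definition, the intersecting class also contains the Legendre distributions of order $3/4$ at $N^*\Delta_b$. These are given by (I) and (II) with $T$ set equal to $0$ instead of being integrated, and with an extra factor $\ep h$.

\subsection{Residual space}
Let $\cN$ be the space of smooth functions on $M^2\times[0,h_0]$ which vanish to infinite order at $h=0$. Let $x^\infty\cN$ consist of those which also vanish to infinite order at $x=0$. The class of the conic pair contains $\omega\omega'\cN$ by definition: this is the term $u_6$ of \cite[\S6.5.2]{HW}.

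We write $\mathcal I$ for the sum of the classes (2) and (3) of Theorem~\ref{main}, with the orders stated there.

\section{Lagrangian families}\label{sec:wkb}

Let $Z$ be a manifold without boundary. A \emph{Lagrangian family} $\Lambda$ is a smooth family of Lagrangian submanifolds $\Lambda_\alpha\subset T^*Z$, together with a smooth function $S$, the \emph{action}, such that $dS=\zeta\cdot dz$ on each $\Lambda_\alpha$. A function $\phi(\alpha,z,v)$, $v\in\RR^m$, \emph{parametrizes} $\Lambda$ if two conditions hold. First, the differentials $d_{z,v}\phi_{v_j}$ are independent on $C_\phi=\{\phi_v=0\}$. Second, $(\alpha,z,v)\mapsto(\alpha,z,\phi_z)$ identifies $C_\phi$ with an open subset of $\Lambda$, and $\phi$ with $S$.

Let $\hbar$ range over an interval $[0,\hbar_0]$. A function is \emph{negligible} if it is smooth in all variables and vanishes to infinite order at $\hbar=0$. Let $I(\Lambda)$ consist of the finite sums of compactly supported negligible functions and of integrals
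\begin{equation}\label{state}
\hbar^{-m/2}\int e^{i\phi(\alpha,z,v)/\hbar}\,b(\alpha,z,v,\hbar)\,dv,\qquad b\in\CI_c,
\end{equation}
where $\phi$ parametrizes $\Lambda$. Such a sum is \emph{microsupported} in $K\subset\Lambda$ if it can be written so that each set $C_\phi\cap\operatorname{supp}b$ lies in $K$. The following facts are classical; see \cite[\S1]{Du} or \cite{MF}.

\begin{proposition}\label{wkb}
{\rm(i)} Near any point of $\Lambda$, any system of coordinates on $Z$ can be split as $z=(z^\flat,z^\sharp)$ so that $(\alpha,z^\sharp,v=\zeta^\flat)$ are coordinates on $\Lambda$. Express $S$ and $z^\flat=Y$ on $\Lambda$ in these coordinates. Then
\begin{equation}\label{mixed}
\phi=S(\alpha,z^\sharp,v)+\big(z^\flat-Y(\alpha,z^\sharp,v)\big)\cdot v
\end{equation}
parametrizes $\Lambda$. Modulo a negligible function, every element of $I(\Lambda)$ is a finite sum of integrals \eqref{state} with these phases, subordinate to any given open cover of its microsupport.

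{\rm(ii)} Let $A=\sum_j a_j(\alpha,z,\hbar)(\hbar D_z)^j$ be a differential operator with smooth coefficients, real principal symbol $a$ and Hamilton flow $\Phi_T$. Let $w^0\in I(\Lambda)$ be microsupported in a compact set $K$ on which $\Phi_T$ is defined for $0\leq T\leq T_*$. Then on this interval there is $w(T)$ with
$$
w(0)=w^0,\qquad (\hbar D_T+A)w\ \text{ negligible}.
$$
It belongs to the class of the family $\Phi_T\Lambda_\alpha$, with parameters $(\alpha,T)$ and action $S+\int_0^T(\zeta\cdot\dot z-a)$. It is microsupported in the flowout of any prescribed neighbourhood of $K$.
\end{proposition}

Part (i) is stationary phase applied to a partial Fourier transform, and part (ii) comes from the usual nonsingular transport equations. The version with parameters is a case of the version without: regard $\alpha$ as additional base variables, in which $A$ does not differentiate. For the same reason $Z$ may vary smoothly with $\alpha$. Boundary values of the parameters are handled by extending the data smoothly.

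\part{Resolvent}

\section{The rescaled operator}\label{sec:op}

\subsection{Conjugation}
Let $A=x^{-2}\omega^{-1}P\omega$. Put $W=x^{-2}V$, $\gamma=\pa_x\log\sqrt{\det k}$ and $\gamma_0=\frac{(n-1)(n-3)}4-\frac{n-1}2x\gamma$. In the collar a direct computation gives
\begin{equation}\label{A}
A=h^2\big(D_xx^2D_x-\gamma x^2\pa_x+\Delta_{k(x)}+\gamma_0\big)-2hD_x+ih\gamma+W .
\end{equation}
Thus $A$ has smooth coefficients on $M$. Since $P$ is symmetric, $A$ is formally symmetric for the smooth density $x^{n+1}dg$. Only $-2hD_x$ produces a boundary term in Green's formula, so
\begin{equation}\label{green}
\Im\langle Au,u\rangle=-h\int_{\pa M}|u|^2\,dk\leq0,\qquad u\in\CI(M).
\end{equation}
Attach $(-\infty,0]\times\pa M$ to $M$, obtaining a manifold $\tilde M$ without boundary, and extend $k$ and $W$ smoothly. Then \eqref{A} extends $A$ to $\tilde M$.

\subsection{Scaling}
Let $Z_\ep=\tilde M$ for $\ep>0$, and $Z_0=\RR\times\pa M$. Put $s=x/\ep$. We make $\{Z_\ep\}_{\ep\geq0}$ a smooth family by taking $(\ep,s,y)$ as coordinates near $\ep=0$; this is the deformation of $\tilde M$ to the normal bundle of $\pa M$. With $\hbar=\ep h$, we have in the collar
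$$
A_\ep:=\ep^2A=\hbar^2\big(D_ss^2D_s-\ep\gamma s^2\pa_s+\Delta_{k(\ep s)}+\gamma_0\big)-2\hbar D_s+i\hbar\ep\gamma+\ep^2W .
$$
So $A_\ep$ is a smooth family of $\hbar$-differential operators on $Z_\ep$, down to $\ep=0$. Writing covectors as $\zeta=\xi\,ds+\eta\cdot dy$, its principal symbol is
$$
a=s^2\xi^2-2\xi+|\eta|^2_{k(\ep s)}+\ep^2W .
$$
Let $\Phi_T$ be the Hamilton flow of $a$. At $s=0$ we have $\dot s=-2$. Hence a trajectory crosses $s=0$ at most once, transversally and outwards.

For $c>0$, let $\delta_c$ multiply $\ep$ and $\zeta$ by $c$, keeping the point of $\tilde M$ fixed. In coordinates,
$$
\delta_c(\ep,s,y,\xi,\eta)=(c\ep,\ s/c,\ y,\ c^2\xi,\ c\eta).
$$
Then $a\circ\delta_c=c^2a$ and $\delta_c\Phi_T=\Phi_{T/c}\delta_c$.

Over $s\geq0$ we define a dilation invariant map $\pi$ to $\scT$ by $\zeta\mapsto dr+\zeta/\ep$. If scattering covectors are written $\lambda\,dr+\mu\cdot dy/x$, it is given by
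\begin{equation}\label{pi}
x=\ep s,\qquad \lambda=1-s^2\xi,\qquad \mu=s\eta .
\end{equation}
It identifies $\{s=1\}$ with $\scT$, and $p\circ\pi=s^2a$. In particular, for $\ep,s>0$, the trajectories in $\{a=0\}$ are the bicharacteristics in $\Sigma$, reparametrized with the same orientation.

\subsection{Exit in finite time}
Let $\Omega\subset\scT$ be the set of points $\pi(q)$ for which $s(q)>0$ and the forward trajectory of $q$ reaches $\{s<0\}$. By transversality, $\Omega$ is open and the exit time is continuous in $q$. Let $\Sin=\{x=0,\ \mu=0,\ \lambda=-1\}$ be the incoming radial set.

\begin{lemma}\label{exit}
$\Sigma\setminus\Sin\subset\Omega$.
\end{lemma}

\begin{proof}
On $\{\ep=0,\ a=0\}$, the length $|\eta|$ is conserved and
\begin{equation}\label{cone}
\dot s=-2\lambda,\qquad \dot\lambda=2s|\eta|^2,\qquad \lambda^2+s^2|\eta|^2=1,\qquad (1+\lambda)\xi=|\eta|^2 .
\end{equation}
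If $\eta\neq0$, the point $(\lambda,s|\eta|)$ moves at constant speed along the upper unit semicircle to $(1,0)$, and $\xi$ stays bounded. If $\eta=0$ and $\lambda=1$, then $\xi=0$ and $\dot s=-2$. This proves the lemma over $\pa M$.

Since $\Omega$ is open, it therefore contains $\Sigma\cap\{x\leq\delta,\ \lambda\geq0\}$ for some $\delta>0$. By nontrapping, each interior bicharacteristic has a later point where $x\leq\delta$ and $\dot x\leq0$, that is, $\lambda\geq0$. So it lies in $\Omega$ too.
\end{proof}

\section{Pseudodifferential construction}\label{sec:psido}

Let $\Psi^j$ denote the semiclassical scattering pseudodifferential operators of order $(j,0,0)$, with symbols smooth in $h$; see \cite{Mel,VZ} and the appendix of \cite{WZ}. In this section $\equiv$ means equality modulo kernels in $h^\infty\CIdot(M^2)$. The microsupport of an operator is the complement of the set near which its full symbol vanishes to infinite order in $xh$ and at fibre infinity. We use three standard facts. Composition intersects microsupports; $[P,\Psi^{-\infty}]\subset xh\Psi^{-\infty}$; and $P$ has a microlocal inverse in $\Psi^{-2}$ away from $\Sigma$. Let $-\Omega$ be the image of $\Omega$ under negation in the fibres.

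\begin{lemma}\label{split}
There are $G_0\in\Psi^{-2}$, $Q_+,Q_-,Q_1\in\Psi^{-\infty}$ and $B\in xh\Psi^{-\infty}$ such that
\begin{equation}\label{alg}
PG_0+Q_++Q_1\equiv I,\qquad PQ_-\equiv Q_1P+B .
\end{equation}
The last four operators have compact microsupport. That of $Q_+$ lies in $\Omega$, those of $Q_-$ and $Q_1$ lie in $-\Omega$, and that of $B$ lies in $\Omega\cap(-\Omega)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{exit}, $\Sin\subset-\Omega$. Choose $Q_-$ with compact microsupport in $-\Omega$, microlocally equal to $I$ on an open set $O\supset\Sin$. Choose $\Theta$ with compact microsupport in $\Omega$, microlocally equal to $I$ near $\Sigma\setminus O$, and put $B=\Theta[P,Q_-]$.

The microsupport of $(I-\Theta)[P,Q_-]$ is a compact subset of $-\Omega$ which misses $\Sigma\cup O$. So this operator is $\equiv CP$, for some $C$ with the same microsupport. Put $Q_1=Q_-+C$ and $Q_+=\Theta(I-Q_1)$. The microsupport of $(I-\Theta)(I-Q_1)$ misses $\Sigma$, so this operator is $\equiv PG_0$ for some $G_0\in\Psi^{-2}$.
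\end{proof}

After residual changes, the kernels of $Q_\pm$, $Q_1$ and $(xh)^{-1}B$ are finite sums of integrals
\begin{equation}\label{kernel}
h^{-n}\int e^{i((r-r')\lambda+r(y-y')\cdot\mu)/h}\,b\,d\lambda\,d\mu,
\end{equation}
and of their interior analogues with phase $(z-z')\cdot\zeta/h$. Here $b$ is smooth on $X\times\RR^n$, and is supported near the lifted diagonal and near the microsupport.

\section{Structure of the propagating Legendrian}\label{sec:L}

\subsection{The graph of the flow}
On $\{s>0\}$ define $\iota(z,\zeta)=(z,-\zeta-2\,d(1/s))$, so that $\pi\iota=-\pi$. This involution preserves $a$ and reverses the symplectic form. Hence it reverses the flow. Let
\begin{equation}\label{Lambda}
\Lambda=\big\{(\ep,T,q,q'):\ q=\Phi_{T_1}q_0,\ \ q'=\Phi_{T_2}\iota q_0,\ \ T_1+T_2=T,\ \ s(q_0)>0\big\},
\end{equation}
where $q_0\in T^*Z_\ep$ and the flows are assumed to be defined. Its action is
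$$
S=-\frac2{s(q_0)}+\int_0^{T_1}(\zeta\cdot\dot z-a)+\int_0^{T_2}(\zeta'\cdot\dot z'-a).
$$

Each trajectory meets $\{s>0\}$ in an interval. Sliding $q_0$ along this interval, with $T_1+T_2$ fixed, changes none of $q$, $q'$ and $S$. Consequently $\Lambda$ is the graph of a smooth map, and either $(\ep,T,q)$ or $(\ep,T,q')$ may be used as coordinates on it. We have $a(q)=a(q')$, and we call this function $a$. For fixed $\ep$, the usual formula for the variation of the action gives
\begin{equation}\label{dS}
dS=\zeta\cdot dz+\zeta'\cdot dz'-a\,dT .
\end{equation}
So $\Lambda$ is a Lagrangian family over $Z_\ep\times Z_\ep$, with parameters $(\ep,T)$. We write $\Lambda_T$ for its restriction to time $T$. If $\delta_c$ acts on time by $T\mapsto T/c$, then $\Lambda$ is dilation invariant and $S\circ\delta_c=cS$. It is also symmetric in $q$ and $q'$.

Let
$$
\cL=\Lambda\cap\{a=0,\ T\geq0,\ s\geq0,\ s'\geq0\}.
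$$
Note that on $\Lambda$, $T=0$ implies $s=s'>0$.

\begin{lemma}\label{indep}
At a point of $\cL$, the following differentials on $\Lambda$ are independent:
\begin{itemize}
\item[(a)] $d\ep,\,dT,\,da$, always;
\item[(b)] $d\ep,\,dT,\,dz',\,da$ if $\ep s'=0$, and $d\ep,\,dT,\,dz,\,da$ if $\ep s=0$;
\item[(c)] $d\ep,\,ds,\,dz',\,da$ if $s'=\ep s=0$;
\item[(d)] $d\ep,\,dT,\,ds,\,dz',\,da$ if $\ep=s=s'=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Use the coordinates $(\ep,T,z',\zeta')$. If $\ep s'=0$, then $\lambda'^2+s'^2|\eta'|^2=1$, so $\pa_{\zeta'}a\neq0$. This and symmetry give (b). If $\ep s'>0$, then $d_{z',\zeta'}a\neq0$, because a stationary bicharacteristic would be trapped. This gives (a).

Now let $s'=0$. The vectors $\pa_{\xi'}$ and $\pa_T$ are annihilated by $d\ep$ and $dz'$. So is the generator $E$ of the dilations, provided $\ep=0$. On these three vectors, $(da,ds,dT)$ takes the values
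$$
(-2,\,*\,,0),\qquad (0,-2\lambda,1),\qquad (0,-s,-T).
$$
For (c), use $\pa_{\xi'}$ and $\pa_T$ if $s=0$, since then $\lambda=1$. If $s>0$, use $\pa_{\xi'}$ and $E$. For (d) use all three, noting that $T>0$.
\end{proof}

\subsection{The Legendrian}
We identify the quotient $\cL/\RR_+$ by dilations with the slice $T+s+s'=1$. By Lemma~\ref{indep} it is a manifold with corners, with boundary defining functions $\ep,s,s',T$. Let $\hat\cL$ be its blowup at $\{s=s'=0\}$.

\begin{proposition}\label{geom}
The map
\begin{equation}\label{Gamma}
\Gamma=\frac{\pi(q)+\pi(q')}{h}+\Big(r+r'+\frac S\ep\Big)\,d\Big(\frac1h\Big),\qquad \ep ss'>0,
\end{equation}
extends to a diffeomorphism from $\hat\cL$ to $\hat L_+$. The pair $(L_+,L_2^\sharp)$ is conic. The pair $(N^*\Delta_b,L_+)$ is intersecting, with intersection $\{T=0\}$.
\end{proposition}

\begin{proof}
A point of $\cL$ determines a path in $\Sigma$ from $-\pi(q')$ to $\pi(q)$, traced by $\pi(q_0)$ as $q_0$ slides with $T_1,T_2\geq0$. When $\ep ss'>0$, this path is a bicharacteristic segment, and $\int\zeta\cdot dz$ along it equals $r+r'+S/\ep$. So the image of \eqref{Gamma} is the set \eqref{Lplus}.

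\emph{Compactness.} Let $O$ be a neighbourhood of $\Sin$ in $\Sigma$ whose closure lies in $-\Omega$. The path either starts outside $O$, or ends in $O$, or meets $\pa O$. Take $q_0$ at the corresponding point, and dilate so that $s(q_0)=1$. In the first case $T_2=0$ and $\pi(q_0)\in\Sigma\setminus O\subset\Omega$. In the second, $T_1=0$ and $\pi(\iota q_0)\in-\overline O\subset\Omega$. In the third, $\pi(q_0)\in\pa O\subset\Omega\cap(-\Omega)$. Each remaining $T_j$ ranges from $0$ to an exit time, which is continuous. So $\cL/\RR_+$ is covered by three continuous images of compact sets, and $\hat\cL$ is compact.

\emph{Smoothness.} By symmetry we work in $\theta=s'/s\leq2$. In the coordinates \eqref{cov}, $\Gamma$ is given by \eqref{pi} in each factor and by
$$
\tau=(S+s\xi+s'\xi')/\ep .
$$
Evaluating \eqref{dS} on $E$ shows that this numerator vanishes on $\cL\cap\{\ep=0\}$. Hence $\tau$ is smooth. Away from $\bfc$ we have $\ep,s>0$, and smoothness is immediate.

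If $\ep=0$ and $\eta=0$, then $\lambda=\pm1$ is constant along the path by \eqref{cone}, and so $\lambda'=-\lambda$. Such a point is not mapped to $J$. On the other hand, $\lambda=\lambda'=1$ when $s=0$. It follows that $\Gamma^{-1}(J)=\{s=0\}$, and that $(\ep,\eta)\neq0$ there. Now
$$
(x,\ \mu,\ \mu',\ \lambda-\lambda')=s\,\big(\ep,\ \eta,\ \theta\eta',\ s(\theta^2\xi'-\xi)\big).
$$
So $\Gamma$ lifts smoothly to the blowup of $J$. The defining functions of the new face, of $\bfc$ and of $\rb$ pull back to positive multiples of $s$, $\ep$ and $\theta$. This is the required transversality.

\emph{Embedding.} Where $s>0$, dilate so that $s=1$. Then $\pi(q)$ determines $(\ep,q)$ smoothly, and $\theta=s'$. The curve $T\mapsto(s',\pi(q'))$ is injective, with nonzero velocity. For $\ep=0$ this follows from \eqref{cone}. For $\ep>0$ it holds because no bicharacteristic is closed or stationary, and $\dot s'=-2$ at $s'=0$.

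Near $s=0$, dilate so that $\ep^2+|\eta|^2=1$. Then $s$ and $(\ep,\eta)$ are polar coordinates for $(x,\mu)$, so they are smooth on the blowup. The equation $a=0$ determines $\xi$. Finally $s'=\theta s$ determines $T$ smoothly, since the crossing of $s'=0$ is unique and transversal.

Thus $\Gamma$ is an injective immersion of a compact manifold, and its image is $\hat L_+$. In the same way, $\theta=1$ and $\pi(q')=-\pi(q)$ hold only at $T=0$. The intersection with $N^*\Delta_b$ is clean, since $\pa_T$ fixes $\pi(q)$ and moves $(\theta,\pi(q'))$. The coordinate $\tau$ was not used in these arguments, so they apply also to the restrictions to $\bfc$.
\end{proof}

\section{Parametrix construction}\label{sec:par}

We apply Section~\ref{sec:wkb} on $Z_\ep\times Z_\ep$. We treat $h$ as a further parameter in the amplitudes, and substitute $\hbar=\ep h$ before integrating in $\ep$. The spaces $\cN$ and $x^\infty\cN$ are now allowed to depend smoothly on nonnegative time variables, with compact support.

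Let $w$ be compactly supported and let $j,j'$ be constants. Consider, for $(z,z')\in M^2$,
\begin{equation}\label{sup}
\int_0^\infty \ep^{j}h^{j'}\,w\big|_{T=t/\ep}\,\frac{d\ep}\ep .
\end{equation}
Each derivative in $(t,z,z',h)$ costs at most a fixed power of $\ep h$. On the support we have $\ep\geq c\max(x,x')$ for some $c>0$. This gives two rules, which hold equally with two time variables.
\begin{itemize}
\item[(R1)] If $w\in I(\Lambda)$, then \eqref{sup} is smooth where $(x+x')h>0$. Each derivative is bounded by a power of $((x+x')h)^{-1}$.
\item[(R2)] If $w$ is negligible on $\{s,s'\geq0\}$, then \eqref{sup} lies in $\cN$. If in addition $w$ is supported in $\{s>0\}$, then $\ep\leq Cx$ on the support, and \eqref{sup} lies in $x^\infty\cN$.
\end{itemize}

\subsection{Integration over time and scale}

\begin{proposition}\label{super}
If $w\in I(\Lambda)$, then the following kernel on $M^2$ belongs to $\mathcal I$:
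\begin{equation}\label{u}
\frac{\omega\omega'}h\int_0^\infty\!\!\int_0^\infty\hbar^{-n/2}\,w\;dT\,\frac{d\ep}\ep .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{wkb}(i) and (R2), we may assume that $w$ is a single integral \eqref{state} with phase \eqref{mixed}. We may also assume that its amplitude is supported near a base point of $C_\phi$ at which $T,s,s'\geq0$. By symmetry and a partition of unity in $\theta$, it suffices to consider $\theta\leq2$, that is, $s'\leq2s$.

By \eqref{dS}, $\phi_T=-a$ on $C_\phi$. If $a\neq0$ and $T>0$ at the base point, integration by parts in $T$ and (R2) show that \eqref{u} lies in $\omega\omega'\cN$. We exclude this case from now on.

\emph{Homogeneity.} In \eqref{mixed} we use the coordinates $(s,y)$ if $\ep=0$ at the base point, and coordinates on $\tilde M$ otherwise. The coordinates and their duals are then homogeneous under $\delta_c$. Since \eqref{mixed} is determined by $\Lambda$ and $S$, it satisfies $\phi\circ\delta_c=c\phi$, where $\delta_c$ acts on $v$ as it does on $\zeta^\flat$. We extend $\phi$ by this homogeneity.

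Choose a function $\varrho$, positive at the base point, as follows:
$$
\varrho=\ep\ \text{ if }\ep>0;\qquad \varrho=s\ \text{ if }\ep=0<s;\qquad \varrho=T\ \text{ if }\ep=s=s'=0 .
$$
Fix a point of $M^\circ\times M^\circ$. The dilations act on the variables of integration $(\ep,T,v)$ and preserve the exponent $\phi/\ep h$. They multiply the measure $\ep^{-(n+m)/2}\,dv\,dT\,d\ep/\ep$ by a fixed power $c^d$.

We integrate first along their orbits. This sets $\varrho=1$ and removes the integration in $\ep$, or that in $T$ if $\varrho=T$. It replaces $b$ by $\int c^d\,(b\circ\delta_c)\,dc/c$, which is again smooth and compactly supported. The three choices of $\varrho$ give the models (I), (II) and (III) respectively, with
$$
\psi=\phi|_{\ep=1},\qquad \psi=\phi|_{\ep=x,\ s=1,\ s'=\theta},\qquad \psi=\phi|_{T=1,\ s'=s\theta}.
$$

\emph{Parametrization.} In (I) and (II), the stationary set is $C_\phi\cap\{a=0\}$. For (III), let $d_j$ be the weight of $v_j$. Euler's identity reads
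\begin{equation}\label{euler}
\phi+s\phi_s+s'\phi_{s'}-\ep\phi_\ep=-T\phi_T+\sum_jd_jv_j\phi_{v_j}.
\end{equation}
At $T=1$ the left side is $\pa_s(s\psi)$, taken at fixed $x$ and $\theta$. So the stationary set is again $C_\phi\cap\{a=0\}$. In each case, the differential of the total phase $(r+r'+\phi/\ep)/h$ at a stationary point is \eqref{Gamma}. By Proposition~\ref{geom}, the phase parametrizes $\hat L_+$. At $T=0$ we have $\pi(q')=-\pi(q)$ and $r+r'+S/\ep=0$, so the restriction to $T=0$ parametrizes $N^*\Delta_b$.

\emph{Nondegeneracy.} Suppose $a=0$ at the base point. We use the following remark. If $da$ and the differentials of certain coordinates are independent on $C_\phi$, then $d\phi_T$ and the $d\phi_{v_j}$ are independent when those coordinates are held fixed.

For (I), the condition of Section~\ref{sec:models} now follows from Lemma~\ref{indep}: use (a) over the interior, (b) over $\rb\setminus\bfc$, and (c) over $\bfc$. For (II), use the second half of (b) away from $\rb$, and (c) over $\rb$. For (III), part (d) shows that the differentials in $(y,v)$ of $\phi_T$ and the $\phi_{v_j}$ are independent. At $\ep=s=s'=0$ and $T=1$, identity \eqref{euler} says that $\psi=-\phi_T+\sum d_jv_j\phi_{v_j}$. So $\psi=0$ at the base point, and we may replace $\phi_T$ by $\psi$ in this list, as required.

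There remains the case $a\neq0$, $T=0$. Here we integrate by parts repeatedly in $T$ in (I) or (II), and sum the boundary terms asymptotically. Modulo $\omega\omega'\cN$, the result is the same integral at $T=0$, with a new amplitude and an extra factor $\ep h$. Its phase is nondegenerate, because $d\ep$, $dT$ and $dz$ are independent on $\Lambda$. So it is a Legendre distribution of order $3/4$ at $N^*\Delta_b$.
\end{proof}

\subsection{Propagation}
The subscripts $l$ and $r$ indicate that an operator acts in the left or the right variable of a kernel. Since $P$ is real and symmetric, $P_rK$ is the kernel of $KP$. With the operators of Lemma~\ref{split}, put
$$
f_+=\frac{Q_+}{x^2\omega\omega'},\qquad f_1=\frac{Q_1}{x^2\omega\omega'},\qquad
f_-=\frac{Q_-}{x'^2\omega\omega'},\qquad f_0=\frac{B}{(xx')^2\omega\omega'} .
$$
The second identity in \eqref{alg} becomes
\begin{equation}\label{data}
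A_lf_--A_rf_1-f_0\in x^\infty\cN .
\end{equation}

Choose $\beta\in\CI_c(0,\infty)$ with $\int\beta(s)\,ds/s=1$. Then $f_j=\int_0^\infty\beta(x/\ep)f_j\,d\ep/\ep$. Dividing \eqref{kernel} by $\omega\omega'$ produces the exponent
$$
\frac i\hbar\Big(\big(\tfrac1s-\tfrac1{s'}\big)\lambda+\tfrac1s(y-y')\cdot\mu-\tfrac1s-\tfrac1{s'}\Big),
$$
whose phase parametrizes $\Lambda_0$. The same holds in interior charts. Counting powers of $\ep$, we find
$$
\beta(s)f_j=\ep^{-1}\hbar^{-n/2}w_j^0\quad(j=+,-,1),\qquad \beta(s)f_0=h\ep^{-2}\hbar^{-n/2}w_0^0,
$$
where each $w_j^0\in I(\Lambda_0)$ is supported in $\{s,s'>0\}$. By Lemma~\ref{split}, $\pi(q)\in\Omega$ on the microsupports of $w_+^0$ and $w_0^0$. Likewise $\pi(q')\in\Omega$ on those of $w_-^0$, $w_1^0$ and $w_0^0$.

We propagate $w_+^0$ in the left variable. Split it into finitely many pieces with small microsupport. For each piece there is a time $T_*$ up to which the flow exists, and near which it has carried the whole microsupport into $\{s<0\}$. Apply Proposition~\ref{wkb}(ii) and cut off in time just before $T_*$. The error caused by the cutoff is microsupported in $\{s<0\}$. Summing, we obtain $w_+\in I(\Lambda)$, defined for $T\geq0$, such that
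$$
w_+(0)=w_+^0,\qquad (\hbar D_T+A_{\ep,l})w_+\ \text{ is negligible on }\{s\geq0\}.
$$

The same procedure in the right variable produces $w_-(T)$, $w_1(T)$ and $w_0(0,T)$ from $w_-^0$, $w_1^0$ and $w_0^0$. Multiplying by a cutoff in $s$, we keep these three supported in $\{s>0\}$. This propagation does not move $q$. We may therefore propagate $w_0(0,T_2)$ in the left variable, with $T_2$ as a parameter. The result is $w_0(T_1,T_2)\in I(\Lambda_{T_1+T_2})$.

Now sum over scales:
\begin{align*}
F_j(t)&=\int_0^\infty\ep^{-1}\hbar^{-n/2}\,w_j(t/\ep)\,\frac{d\ep}\ep\qquad(j=+,-,1),\\
F_0(t_1,t_2)&=\int_0^\infty h\ep^{-2}\hbar^{-n/2}\,w_0(t_1/\ep,t_2/\ep)\,\frac{d\ep}\ep .
\end{align*}
These functions vanish for large times and equal $f_j$ at time zero. For $t=\ep T$ we have $hD_t+A=\ep^{-2}(\hbar D_T+A_\ep)$. Hence (R2) gives
\begin{gather}
(hD_t+A_l)F_+\in\cN,\qquad (hD_{t_1}+A_l)F_0\in\cN,\label{left}\\
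(hD_t+A_r)F\in x^\infty\cN\quad\text{for }F=F_-(t),\ F_1(t),\ F_0(0,t).\label{right}
\end{gather}

\subsection{The error term}
Define
$$
U=\frac ih\int_0^\infty(F_++F_-)\,dt+\frac1{h^2}\int_0^\infty\!\!\int_0^\infty F_0\,dt_1\,dt_2 .
$$

\begin{proposition}\label{param}
$\omega\omega'U\in\mathcal I$, and $A_lU-f_+-f_1\in\cN$.
\end{proposition}

\begin{proof}
The kernel $\omega\omega'U$ is \eqref{u} with
$$
w(T)=iw_+(T)+iw_-(T)+T\int_0^1w_0\big((1-\sigma)T,\sigma T\big)\,d\sigma .
$$
The Lagrangian and the action of the last integrand do not depend on $\sigma$, so neither do the phases \eqref{mixed}. We may therefore carry out the $\sigma$ integration in the amplitudes. Thus $w\in I(\Lambda)$, and Proposition~\ref{super} proves the first claim.

For the second, consider
$$
H(t)=A_lF_-(t)-A_rF_1(t)-F_0(0,t).
$$
By \eqref{data}, $H(0)\in x^\infty\cN$. Since $A_l$ and $A_r$ commute, \eqref{right} gives $(hD_t+A_r)H\in x^\infty\cN$. Fix $z\in M^\circ$. By (R1), $H$ is smooth in $z'$ up to $\pa M$, so \eqref{green} yields
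$$
\|H(t,z,\cdot)\|\leq\|H(0,z,\cdot)\|+\frac1h\int_0^t\|(hD_t+A_r)H(t',z,\cdot)\|\,dt'=O\big((xh)^\infty\big).
$$
By (R1) again, each derivative of $H$ is bounded by a power of $(xh)^{-1}$. We interpolate between these bounds on regions where $x$ and $h$ vary by a factor of two. It follows that every derivative is $O((xh)^\infty)$, so $H\in x^\infty\cN$.

If $F$ vanishes for large $t$ and $(hD_t+A)F\in\cN$, then $\frac ih\int_0^\infty AF\,dt=F(0)$ modulo $\cN$. Using \eqref{left}, then $H\in\cN$, and then \eqref{right}, we obtain modulo $\cN$
$$
A_lU=f_++\frac ih\int_0^\infty\big(A_lF_-(t)-F_0(0,t)\big)\,dt
=f_++\frac ih\int_0^\infty A_rF_1\,dt=f_++f_1 . \qedhere
$$
\end{proof}

\section{Resolvent from parametrix}

\subsection{Removing the error}
This step follows the usual pattern, as in \cite{HV2,HW}. Let $e=A_lU-f_+-f_1\in\cN$. By \eqref{A}, for a function $b$ independent of $x$,
$$
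A(x^{j+1}b)=2ih(j+1)x^jb+O(x^{j+1}).
$$
Division by $h$ preserves $\cN$. So we can solve for a Taylor series at $x=0$, and Borel's lemma gives $e_1\in\cN$ with $A_le_1-e\in x^\infty\cN$. Put
$$
G=G_0+\omega\omega'(U-e_1)\in\Psi^{-2}+\mathcal I .
$$
By the first identity in \eqref{alg}, $PG=I+\omega^{-1}K\omega$, where $K$ is an operator with kernel in $x^\infty\cN$.

On $L^1(M,dg)$, the operator $K$ is smooth in $h$ and has norm $O(h^\infty)$. So for $h_0$ small, $I+K$ has an inverse $I+K'$ which is smooth in $h$. The identity
$$
K'=-K+K(I+K')K
$$
shows that the kernel of $K'$ also lies in $x^\infty\cN$. Put $R=G(I+\omega^{-1}K'\omega)$. By (R1), $G$ maps $h^\infty\CIdot(M)$ continuously to $\omega h^\infty\CI(M)$, where both spaces are understood to be smooth in $h$. Hence the kernel of $R-G$ lies in $\omega\omega'\cN$. We conclude that $R\in\Psi^{-2}+\mathcal I$, and that
$$
PRf=f,\qquad Rf\in\omega\CI(M)\qquad\text{for all }f\in\CIdot(M).
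$$

\subsection{The limit from the upper half plane}
It remains to show that $R=R_+$. Fix $h$ and $f\in\CIdot(M)$. For small $\delta>0$ put
$$
\kappa=\sqrt{1+i\delta},\qquad u_\delta=e^{i(\kappa-1)r/h}Rf .
$$
Then $u_\delta\in\CIdot(M)$ and $\|u_\delta\|_{L^2}=O(\delta^{-1/2})$.

Conjugate $P-i\delta$ by $x^{(n-1)/2}e^{i\kappa r/h}$ and divide by $x^2$. The result is a polynomial in $\kappa$, with coefficients smooth on $M$, which equals $A$ at $\kappa=1$. Indeed, in the collar it is \eqref{A} with $-2hD_x+ih\gamma$ multiplied by $\kappa$. Since $x^2\omega\in L^2$, dominated convergence gives
$$
(P-i\delta)u_\delta=f+\delta f_\delta,\qquad f_\delta\ \text{ convergent in $L^2$ as }\delta\to0 .
$$

Suppose $\varphi\in L^2$ and $P\varphi=0$. Pairing with $\varphi$ gives $\langle f,\varphi\rangle=O(\delta^{1/2})$. Since $f$ is arbitrary, $\varphi=0$. The self-adjoint operator $P$ is thus injective, so $\delta(P-i\delta)^{-1}$, which has norm at most $1$, tends strongly to $0$. Therefore
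$$
u_\delta-(P-i\delta)^{-1}f=\delta(P-i\delta)^{-1}f_\delta\longrightarrow0\quad\text{in }L^2 .
$$
Since $u_\delta\to Rf$ locally uniformly, the limit $(P-i0)^{-1}f$ exists in $L^2_{\mathrm{loc}}$ and equals $Rf$. Hence $R_+=R\in\Psi^{-2}+\mathcal I$. Together with Proposition~\ref{geom}, this proves Theorem~\ref{main}. \qed

\end{document}
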